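\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lat}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}:}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result*}{Main result}

\begin{document}
\title{Small coherent structures in defocusing atomic chains\\ are supersonic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Liouville theorem for atomic chains with nonlocal interactions. A solution of small amplitude whose energy decays sufficiently fast on one side of a sonic or subsonic ray is the state of rest, provided that the modulation equation associated with the speed of the ray is defocusing. Nothing is assumed about the time dependence, and the amplitude threshold is uniform up to the speed of sound. For nearest neighbor chains with $\Phi''(0)\Phi''''(0)<2\Phi'''(0)^2\neq0$, such as the $\alpha$-FPU and the Lennard-Jones chain, all speeds are covered. These chains therefore carry no small, well-localized standing, subsonically traveling, quasi-periodic, or irregular breathers. The condition is sharp. The proof combines a virial estimate for the lattice, universal bounds for the KdV and the defocusing Schr\"odinger equation on a half line, and a sliding argument.
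\end{abstract}

\noindent Keywords: \emph{Hamiltonian lattices with nonlocal coupling, KdV limit, breathers, Liouville theorem}\\
MSC (2020): 37K60, 37K40, 35B53
{\scriptsize\tableofcontents}

\section{Introduction}

Two kinds of localized motion are known to bifurcate from the rest state of an atomic chain. KdV waves are slightly faster than sound. For nearest neighbor interactions they were constructed and shown to be stable by Friesecke and Pego \cite{FP99,FP04}, see also \cite{Miz09}, and Herrmann and Mikikits-Leitner \cite{HML16} extended the construction to nonlocal interactions. Envelope waves of nonlinear Schr\"odinger (NLS) type move with a group velocity and are slower than sound. James \cite{Jam03} proved that small standing breathers exist if the NLS equation at the band edge is focusing, and Iooss and James \cite{IJ05} found traveling breathers with small oscillatory tails.

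It is natural to ask whether anything else can stay localized. The paper \cite{HML16} ends with the heuristic prediction that subsonic waves do not decay, and a common rule says that small breathers require a modulational instability, see \cite{Fla96}. The rigorous support for these rules that we know of comes from center manifold reductions \cite{Ioo00,Jam03,IJ05}. It concerns solutions which are time-periodic up to a shift and whose parameters lie near a prescribed bifurcation point. Arbitrary periods and quasi-periodic or irregular motions are out of its reach. For dispersive PDEs, virial identities can exclude localized solutions whatever their time dependence \cite{MM00,KMM17,MP19}. A lattice, however, has no conservation law associated with continuous translations, and the natural substitute is destroyed by resonant Umklapp processes. In this paper we overcome this obstacle and prove both rules for small, well-localized solutions with arbitrary time dependence.

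\subsection{Setting of the problem}

As in \cite{HML16}, the displacements $u_j(t)$, $j\in\Z$, of particles with unit mass obey
\begin{equation}\label{eq:chain}
\ddot u_j=\sum_{m=1}^M\Phi_m'(u_{j+m}-u_j)-\Phi_m'(u_j-u_{j-m}),\qquad
\Phi_m'(r)=\alpha_mr+\beta_mr^2+\gamma_mr^3+O(r^4).
\end{equation}
We measure the size of a solution by $E_j:=\dot u_j^2+(u_{j+1}-u_j)^2$. The dispersion relation $\om\ge0$ is given by
\[
\om(k)^2=\sum_m\alpha_ms_m(k)^2,\qquad s_m(k):=2\sin(mk/2).
\]

\begin{assumption}[properties of the potentials]\label{ass}
Each $\Phi_m$ is of class $C^5$ near $0$, and
\[
c_0^2:=\sum_m\alpha_mm^2>0,\qquad\bar\alpha:=\sum_m\alpha_mm^4>0,\qquad\bar\beta:=\sum_m\beta_mm^3\ne0 .
\]
Moreover, for all $k,l\notin2\pi\Z$ we have
\begin{equation}\label{eq:disp}
\om(k)^2>0,\qquad|\om'(k)|<c_0,\qquad\om(k+l)<\om(k)+\om(l).
\end{equation}
\end{assumption}

The inequalities \eqref{eq:disp} hold if $\om$ is strictly concave on $(0,2\pi)$, which allows for competing interactions. They also hold if all $\alpha_m$ are positive, as in \cite{HML16}. In that case $\om(k)$ is a chord length of the curve $k\mapsto(\sqrt{\alpha_m}\,e^{imk})_m$, which has speed $c_0$ and a circle as its first component.

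The nonlinear frequency shift of a wave packet with wave number $k\in(0,\pi]$ is governed by
\begin{equation}\label{eq:Q}
Q(k):=\frac32\sum_m\gamma_ms_m(k)^4-\frac{2\,C_0(k)^2}{c_0^2-\om'(k)^2}+\frac{C_2(k)^2}{4\om(k)^2-\om(2k)^2},
\end{equation}
where $C_0(k):=\sum_mm\beta_ms_m(k)^2$ and $C_2(k):=\sum_m\beta_ms_m(k)^2s_m(2k)$; compare \cite{Tsu72,IJ05} for $M=1$. We call a speed $v\in[-c_0,c_0]$ \emph{defocusing} if either $|v|=c_0$, or the equation $\om'(k)=|v|$ has exactly one solution $k\in(0,2\pi)$ and this solution satisfies $\om''(k)<0$ and $Q(k)<0$. The solution then lies in $(0,\pi]$. Taylor expansion gives
\begin{equation}\label{eq:small}
\om(k)=c_0k-\frac{\bar\alpha}{24c_0}k^3+O(k^5),\qquad Q(k)=-\frac{4\bar\beta^2}{\bar\alpha}k^2+O(k^4)\qquad\text{as }k\searrow0 .
\end{equation}
Hence all speeds close to $\pm c_0$ are defocusing, and the defocusing speeds form a relatively open subset of $[-c_0,c_0]$. For $M=1$ one finds $Q=s_1^2\big(\tfrac32\gamma_1s_1^2-(4+s_1^2)\beta_1^2/\alpha_1\big)$, so \emph{all} speeds are defocusing if and only if
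\begin{equation}\label{eq:james}
3\alpha_1\gamma_1<4\beta_1^2,\qquad\text{that is,}\qquad\Phi_1''(0)\,\Phi_1''''(0)<2\,\Phi_1'''(0)^2 .
\end{equation}
This covers the $\alpha$-FPU, Lennard-Jones, Morse, Toda, and precompressed Hertz chains. The property persists when sufficiently weak interactions of either sign with finitely many further neighbors are added.

\subsection{Overview of the main result and the proof strategy}

Our main result is proved in Corollary \ref{cor:main}.

\begin{result*}
Let Assumption \ref{ass} hold and let $I$ be a compact set of defocusing speeds. Then there exists $\eps_*>0$ with the following property. Suppose that $u$ solves \eqref{eq:chain} for all $t\in\R$, that $E_j(t)\le\eps_*^2$ for all $j$ and $t$, and that for some $v\in I$ we have
\begin{equation}\label{eq:tail}
\sup_{t\in\R}\sum_{j\ge vt+R}E_j(t)=\begin{cases}o(R^{-1})&\text{if }|v|<c_0,\\ o(R^{-3})&\text{if }|v|=c_0,\end{cases}
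\qquad\text{as }R\to\infty .
\end{equation}
Then $u_j(t)$ is independent of $j$ and $t$.
\end{result*}

We add some comments.
\begin{enumerate}
\item Condition \eqref{eq:tail} is purely qualitative and concerns one side only; the reflection $u_j\mapsto-u_{-j}$ exchanges the sides. The total energy may be infinite. The result thus excludes small breathers of any period, traveling and quasi-periodic breathers, embedded solitary waves, and fronts, as soon as strain and velocity decay like $o(1/|j-vt|)$ in one direction, with $v$ subsonic and defocusing.
\item Under \eqref{eq:james} we may take $I=[-c_0,c_0]$. If the inequality in \eqref{eq:james} is reversed, there are exponentially localized standing breathers of arbitrarily small amplitude \cite{Jam03}. Apart from the borderline case, \eqref{eq:james} is therefore necessary and sufficient.
\item For every chain in Assumption \ref{ass}, the result applies to an interval $I=[c_0-\eta,c_0]$. The KdV waves from \cite{HML16} thus have no sonic or slightly subsonic counterparts, not even time-dependent ones.
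\item The restriction to straight rays and eternal solutions is inessential. Corollary \ref{cor:forward} shows, in particular under \eqref{eq:james}, that a small structure which persists as $t\to\infty$ and has a sufficiently steep front is supersonic, whatever path it follows.
\end{enumerate}

The proof rests on a barrier. Let $\ka$ be the wave number with group velocity $v$. At distance $R$ ahead of a ray, dispersion and nonlinearity balance at the amplitude $\si_R=\ka/R+1/R^2$. We show that a bound $KR\si_R^2$ for the energy beyond distance $R$ improves itself if $K$ is large and the amplitude is small. The ray can then be moved backwards step by step, and the solution must vanish.

The improvement has three ingredients. A virial estimate shows that the solution concentrates at the wave numbers $\pm\ka$. Here the barrier makes the Umklapp terms harmless, and the sign of $Q$ is irrelevant. The rescaled solution then converges to a solution of the KdV or the defocusing NLS equation on a half line. Finally, such solutions obey a bound that does \emph{not} depend on $K$.

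Several ideas come from other settings. Universal bounds of this type go back to Keller and Osserman \cite{Kel57,Oss57}, and sliding is a classical tool for elliptic equations \cite{BN91}; in both cases we replace the maximum principle by virial estimates. Multilinear corrections of densities are a form of the normal form method \cite{Sha85} and are used systematically in \cite{IT23}. The fluxes of mass and energy were compared in \cite{Tao07} for defocusing generalized KdV equations. For the KdV equation itself we need a separate inequality, see Lemma \ref{lem:flux}.

In \S\ref{sec:prelim} we reformulate \eqref{eq:chain} and derive the virial estimate. In \S\ref{sec:limit} we study the limit equations, \S\ref{sec:passage} justifies the passage to the limit, and \S\ref{sec:slide} contains the sliding argument and an outlook. The main symbols are listed in the appendix.

\section{Preliminaries and virial estimates}\label{sec:prelim}

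By time reversal we may assume $v\ge0$. By compactness it suffices to fix a defocusing speed $v_*\ge0$ and to find one threshold $\eps_*$ for all $v\in[0,c_0]$ near $v_*$. We distinguish the \emph{sonic case} $v_*=c_0$ from the \emph{subsonic case} $v_*<c_0$. The wave numbers in $[0,\pi]$ with group velocities $v$ and $v_*$ are denoted by $\ka$ and $\ka_*$.

\subsection{Reformulation on the half-integer lattice}

Let $\Lat:=\frac12\Z$ and $\T:=\R/4\pi\Z$. For $a\in C^\infty(\T)$, the operator $a(D)$, often just written $a$, multiplies $n\mapsto e^{ikn}$ by $a(k)$. It is a convolution on $\Lat$ with a rapidly decaying kernel. The function $\Gamma:=\om/|s_1|$ is analytic, positive, even, and $2\pi$-periodic. We set
\[
\Omega:=s_1\Gamma,\qquad\varsigma_m:=s_m/\Omega,\qquad S:=\Omega'-v .
\]
These functions are analytic. $\Omega$ is odd with $|\Omega|=\om$ and $\Omega(k+2\pi)=-\Omega(k)$, while $\varsigma_m$ and $S$ are even. Uniformly for $v$ near $v_*$ we have
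\begin{equation}\label{eq:S}
|S(k)|\asymp|k^2-\ka^2|,\qquad c_0-\Omega'(k)\asymp k^2\qquad\text{for }|k|\le2\pi .
\end{equation}
With $r_{j+1/2}:=u_{j+1}-u_j$ we define a real sequence $w$ on $\Lat$ by
\[
w_j:=\dot u_j,\qquad w_{j+1/2}:=-(\Gamma(D)r)_{j+1/2}\qquad(j\in\Z).
\]
Then $u_{n+m/2}-u_{n-m/2}=-(\varsigma_mw)_n$ for $n\in\Z+\frac m2$, and \eqref{eq:chain} becomes
\begin{equation}\label{eq:w}
\dot w+i\Omega w=N:=\sum_mis_m(D)Y_m,\qquad Y_m:=1_{\Z+m/2}\,F_m(-\varsigma_mw),
\end{equation}
where $F_m(r):=\Phi_m'(r)-\alpha_mr$. Note that $N$ is supported on $\Z$. Since the kernel of $\Gamma(D)$ decays rapidly, both hypotheses of the main result carry over from $E_j$ to $w_n^2$. The sequence
\[
y:=Sw
\]
measures how far $w$ is from a wave with group velocity $v$.

For $k\in\T^d$ let $\ell(k)\in(-\pi,\pi]$ represent $k_1+\dots+k_d$ modulo $2\pi$. We put
\[
\Sigma_d:=\{\ell=0\},\qquad\Delta(k):=\Omega(k_1)+\dots+\Omega(k_d)-v\,\ell(k).
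\]

\begin{lemma}[three-wave resonances]\label{lem:three}
On $\Sigma_3$, the quotient $\sum_i\Omega(k_i)S(k_i)\big/\sum_i\Omega(k_i)$ extends to an analytic function.
\end{lemma}

\begin{proof}
The quotient equals $\sum_i(\Omega\Omega')(k_i)/\sum_i\Omega(k_i)-v$. Adding $2\pi$ to each $k_i$ exchanges the two components of $\Sigma_3$, preserves $\Omega\Omega'$, and changes the sign of $\Omega$. We may thus assume $k_1+k_2+k_3=0$ in $\T$.

If no $k_i$ lies in $2\pi\Z$, the denominator is nonzero by \eqref{eq:disp}. For $k_3=2\pi$ it equals $2\Omega(k_1)$. Its zero set therefore consists of the three circles $k_i=0$, on which the numerator vanishes as well. On the circle $k_3=0$, the transversal derivative of the denominator is $c_0-\Omega'(k_1)$, which is nonzero for $k_1\ne0$. Near the origin, both functions are divisible by $k_1k_2k_3$, and for the denominator the quotient at $0$ is $\Omega'''(0)/2\neq0$.
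\end{proof}

\subsection{Confined solutions and their localization}

We introduce the scales of amplitude, energy, and time
\begin{equation}\label{eq:scales}
\si_R:=\frac\ka R+\frac1{R^2},\qquad\mu_R:=R\si_R^2,\qquad T_R:=\frac R{\si_R},
\end{equation}
and often drop the index. Let $x:=n-vt-x_0$ with some $x_0\in\R$, and let $0<\delta\le1$. A solution of \eqref{eq:w} on $\Lat\times\R$ is called \emph{$(K,\delta)$-confined} if for all $t$ we have
\begin{equation}\label{eq:conf}
\sum_{x\ge R}w_n(t)^2\le K\mu_R\quad\text{for all }R\ge1,\qquad\quad w_n(t)^2\le\frac\delta x\quad\text{for }x\ge1 .
\end{equation}
In the rest of this section, $w$ is $(K,\delta)$-confined and $\sup|w|\le\eps$, where $\eps$ is small enough for all strains to lie in the range where the $\Phi_m$ are $C^5$. The constants in $\lesssim$ may depend on the chain, on $v_*$, on $K$, and on cut-off functions, but not on $w$, $v$, $R$, $t$, $x_0$, or $\eps$. In Lemma \ref{lem:loc} and the proof of Lemma \ref{lem:virial} they do not depend on $\delta$ either. Norms $\|\cdot\|_p$ refer to $\ell^p(\Lat)$, and $R$ is large. Terms that are $O(R^{-L})$ for every $L$ are \emph{negligible}, because $\si\ge R^{-2}$, and will be omitted.

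For $\chi\in C_c^\infty((0,\infty))$ we write $\chi$, $\chi'$, \dots\ for these functions evaluated at $x/R$, and we set
\[
z:=\chi w,\qquad\la(t):=1+\frac{\|1_{\operatorname{supp}\chi}\,y\|_2}{\si\sqrt\mu},\qquad(\nabla z)_n:=z_{n+1/2}-z_n .
\]
Taylor expansion of $\chi$ under the kernel of $a(D)$ gives, in $\ell^2$,
\begin{equation}\label{eq:comm}
a(D)(\chi w)=\sum_{l<L}\frac{\chi^{(l)}\,a^{(l)}(D)w}{l!\,(iR)^l}+O(R^{-L}\sqrt\mu).
\end{equation}

\begin{lemma}[estimates for localized solutions]\label{lem:loc}
We have
\[
\|z\|_2\lesssim\sqrt\mu,\qquad\|\nabla z\|_2\lesssim\sqrt\la\,R\si\sqrt\mu,\qquad\|Sz\|_2\lesssim\la\si\sqrt\mu,\qquad\|z\|_\infty\lesssim\sqrt\la\,\si .
\]
Moreover, $\dot z+i\Omega z=\chi N+H$ with $\|H\|_2\lesssim R^{-1}\min\{1,\la\si\}\sqrt\mu$.
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:conf}. Since the kernel of $S$ is symmetric, the difference $\langle z,Sz\rangle-\langle\chi^2w,y\rangle$ involves only squared increments of $\chi$ and is $O(R^{-2}\mu)$. Hence \eqref{eq:S} yields
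\[
\|\nabla z\|_2^2\lesssim\ka^2\mu+|\langle z,Sz\rangle|\lesssim(\ka^2+\la\si+R^{-2})\mu\lesssim\la R^2\si^2\mu .
\]
The same holds with $\chi^{(l)}$ in place of $\chi$. As $\Omega''(0)=0$, we infer
\begin{equation}\label{eq:Om2}
R^{-1}\|\chi^{(l)}\Omega''w\|_2\lesssim\sqrt\la\,\si\sqrt\mu .
\end{equation}
Now \eqref{eq:comm} gives the bound for $Sz$ and also the one for
\[
H=R^{-1}\chi'y+(2iR^2)^{-1}\chi''\,\Omega''w+O(R^{-3}\sqrt\mu).
\]
Finally, \eqref{eq:S} implies $\int_\T(S^2+h^2)^{-1}\dd k\lesssim h^{-1}(\ka+\sqrt h)^{-1}$ for $h>0$, so the Cauchy--Schwarz inequality in Fourier space provides
\begin{equation}\label{eq:GN}
\|z\|_\infty^2\lesssim\frac{\|Sz\|_2^2+h^2\|z\|_2^2}{h\,(\ka+\sqrt h)} .
\end{equation}
We choose $h=\la\si$ and use $\ka+\sqrt h\ge R\si$.
\end{proof}

\subsection{The virial estimate for the lattice}

We fix a nonzero function $0\le\chi_0\in C_c^\infty((1,2))$ and set $\phi_R(x):=R\chi_0(x/R)$. In the next lemma, $z$ and $\la$ refer to a cut-off with $\chi=1$ on $[\frac12,4]$ and support in $[\frac14,8]$.

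\begin{lemma}[local virial identity]\label{lem:virial}
Given $K$ and $\eta>0$, there exist $\delta>0$, $R_1$, $C$, and a neighborhood of $v_*$ such that for each $(K,\delta)$-confined solution and each $R\ge R_1$ there is a function $\mathcal V_R(t)$ with
\[
|\mathcal V_R|\lesssim R\mu\min\{1,\la\si\},\qquad\Big|\dot{\mathcal V}_R-\frac12\sum_n\phi_R'(x)\,y_n^2\Big|\le(\eta\la^2+C)\,\si^2\mu .
\]
\end{lemma}

\begin{proof}
We write $\phi=\phi_R$ and call a term \emph{admissible} if it is $\lesssim\la^{3/2}\si^2\mu$. By Lemma \ref{lem:loc} and $R\si\lesssim1$, the quantities
\begin{equation}\label{eq:adm}
\|z\|_4^4,\qquad R\|z\|_5^5,\qquad\big(\|Sz\|_2+R^{-1}\|\nabla z\|_2+\si\|z\|_2\big)\|z\|_4^2
\end{equation}
are admissible.

\step{Multilinear forms} For a smooth symbol $a$ on $\T^d$ let
\[
\Lambda[a,\phi]:=\sum_{j\in\Z}\phi(j-vt-x_0)\,\big(a(D_1,\dots,D_d)\,w^{\otimes d}\big)(j,\dots,j).
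\]
The kernel of $a$ decays rapidly. So H\"older's inequality applies, and $w$ may be replaced by $z$. Up to a negligible error, $\phi$ may also be replaced by a function whose Fourier transform is supported in any fixed neighborhood of $0$. Therefore only the values of $a$ in an arbitrarily small fixed neighborhood of $\Sigma_d$ matter, and
\begin{equation}\label{eq:rules}
\Lambda[i\ell a,\phi]=-\Lambda[a,\phi'],\qquad\frac{\dd}{\dd t}\Lambda[a,\phi]=\Lambda[-i\Delta a,\phi]+\text{terms of degree}>d .
\end{equation}
Symbols given on $\Sigma_d$ are extended as constants in the direction $(1,\dots,1)$. All symbols below are bounded in $C^\infty$ uniformly in $v$.

\step{Quadratic terms} We start with $\frac12\langle\phi w,Sw\rangle$, whose time derivative is
\[
\tfrac12\big\langle(i[\Omega,\phi]-v\phi')w,\,y\big\rangle+\tfrac12\big\langle N,\,\phi Sw+S(\phi w)\big\rangle .
\]
By \eqref{eq:comm} and \eqref{eq:Om2}, the first term is $\frac12\sum\phi'y^2$ plus an admissible error. The second one consists of a cubic form $\Lambda[a_3,\phi]$, a quartic form, and a remainder $O(R\|z\|_5^5)$. Here $a_3$ is the symmetrization of
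\[
\frac i2\big(S(k_3)+S(k_3-\ell)\big)\sum_m\beta_m\,s_m(k_1+k_2)\,\varsigma_m(k_1)\,\varsigma_m(k_2).
\]

\step{Cubic terms} If $k_1+k_2+k_3=2\pi\nu$ with $\nu\in\Z$, then $s_m(k_1+k_2)=-(-1)^{m\nu}\varsigma_m(k_3)\Omega(k_3)$, and hence
\[
a_3=-\frac i3\Big(\sum_m(-1)^{m\nu}\beta_m\prod_{l=1}^3\varsigma_m(k_l)\Big)\sum_{l=1}^3\Omega(k_l)S(k_l).
\]
By Lemma \ref{lem:three}, the symbol $q_3:=a_3/(i\Delta)$ is smooth on $\Sigma_3$. It is also real, even, and symmetric. We add $\Lambda[q_3,\phi]$ to our functional. Near $\Sigma_3$ we have $a_3-i\Delta q_3=-i\ell f$ with $f$ smooth and even, so by \eqref{eq:rules} the cubic terms add up to $\Lambda[f,\phi']$. The gradients of $a_3$ and $\Delta$ at $0$ are $O(|S(0)|)$, and thus $|f(0)|\lesssim\ka^2$.

\step{Cubic flux} Let $Z_3$ be the finite set of points in $\Sigma_3$ whose coordinates all belong to $\{\pm\ka_*\}$. A symbol that vanishes near $Z_3$ can be written near $\Sigma_3$ as $\sum_lS(k_l)f_l$, so its form with weight $\phi'$ is admissible by \eqref{eq:adm}. It remains to treat $\theta f$, where $\theta$ is an even cut-off near $Z_3$.

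In the subsonic case, $\Delta$ takes values in $\{\pm\om(\ka_*),\pm3\om(\ka_*)\}$ on $Z_3$. We add $\Lambda[\theta f/(i\Delta),\phi']$ to the functional. This cancels $\Lambda[\theta f,\phi']$ and produces an error $O(\|z\|_4^4)$.

In the sonic case $Z_3=\{0\}$. Evenness gives $f=f(0)+\sum_{l,l'}k_lk_{l'}f_{ll'}$ near $0$. There we also have
\[
2k_1k_2=k_3^2-k_1^2-k_2^2+\ell(\ell-2k_3),\qquad k_l^2=\ka^2+S(k_l)\cdot(\text{smooth function}).
\]
Consequently,
\[
\theta f=\ka^2f_0+\sum_lS(k_l)f_l+\ell\sum_lk_l\tilde f_l
\]
with smooth coefficients supported near $0$. The two sums yield admissible terms by \eqref{eq:rules} and \eqref{eq:adm}. So does $\ka^2f_0$ if $\ka R\le1$, because then $\ka^2\le\si$. If $\ka R>1$, we split $z=z^\flat+z^\sharp$, where $z^\flat$ is a smooth Fourier restriction to $\big||k|-\ka\big|\le\ka/4$. We have $\|z^\flat\|_4\lesssim\|z\|_4$ and $\ka^2\|z^\sharp\|_2\lesssim\|Sz\|_2$, so all terms containing $z^\sharp$ are admissible. In the term with three factors $z^\flat$ we have $|\ell|\ge\ka/4$. We may thus remove the frequencies below $\ka/8$ from $\phi'$, which leaves a weight of size $O(1/(\ka R))$. This term is $\lesssim\si\|z\|_2\|z\|_4^2$.

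\step{Quartic terms} The quartic terms with weight $\phi$ have the form $\Lambda[a_4,\phi]$ with symmetric $a_4$. This symbol is odd, since $S$ and $q_3$ are even and the symbols of $N$ are odd. Changing a symbol off $\Sigma_4$ costs only $O(\|z\|_4^4)$, so we work on $\Sigma_4$. If $k_1+k_3=k_2+k_4=0$, then $-k$ is a permutation of $k$, and hence $a_4(k)=0$. The same holds for the other pairings.

In the subsonic case, let $Z_4$ be the finite set of points in $\Sigma_4$ with at least three coordinates in $\{\pm\ka_*\}$. If these three coordinates have the same sign, then $\Delta\ne0$ because $\om(3\ka_*)<3\om(\ka_*)$. Otherwise either $|\Delta|=2\om(\ka_*)$ or the point is a permutation of $(\ka_*,\ka_*,-\ka_*,-\ka_*)$. Near the latter point we have
\[
\Delta=(k_1+k_3)(k_1+k_4)\int_0^1\!\!\int_0^1\Omega''\big(k_1-s(k_1+k_3)-s'(k_1+k_4)\big)\dd s\dd s' .
\]
The integral does not vanish, and $a_4$ is divisible by the two linear factors. In the sonic case we set $Z_4:=\{0\}$. Near $0$, both $a_4$ and $\Delta$ are divisible by $(k_1+k_2)(k_1+k_3)(k_2+k_3)$, and for $\Delta$ the quotient is nonzero since $\Omega'''(0)\ne0$.

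In both cases $q_4:=\theta a_4/(i\Delta)$ is therefore smooth, where $\theta$ is now an even cut-off near $Z_4$. Adding $\Lambda[q_4,\phi]$ to the functional replaces $a_4$ by $(1-\theta)a_4$, up to admissible errors. In the subsonic case this symbol is a sum of terms with two factors $S(k_l)S(k_{l'})$, $l\ne l'$. By the second bound in \eqref{eq:conf}, its form is
\[
\lesssim R\|z\|_\infty^2\|Sz\|_2^2\lesssim\delta\,\la^2\si^2\mu .
\]
In the sonic case there is at least one factor $S(k_l)$, and the form is
\[
\lesssim R\|z\|_\infty^2\|z\|_2\|Sz\|_2\lesssim(\ka+R^{-1})\,\la^2\si^2\mu .
\]

\step{Conclusion} Let $\mathcal V_R$ be the sum of all forms introduced above. Then $|\mathcal V_R|\lesssim R\|z\|_2\|Sz\|_2+R\|z\|_3^3$, which gives the first claim. The second one follows from Young's inequality once $\delta$, respectively $\ka+R_1^{-1}$, is small.
\end{proof}

We now sum over all scales, using the weight
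\begin{equation}\label{eq:g}
g(R,t):=R^{-1/2}\Big(1+\frac{R_0}R\Big)^{-5}\Big(1+\frac{(t-t_0)^2}{T_R^2}\Big)^{-1}
\end{equation}
with parameters $R_0$ and $t_0$. The function $R^{1/2}g$ increases with $R$, and we have $g(2R,t)\asymp g(R,t)$ and $|\partial_tg|\le g/T_R$. The product $T_R\si_R^2\mu_R=R^2\si_R^3$ decays at least like $R^{-1}$ and at most like $R^{-4}$. Hence
\begin{equation}\label{eq:gint}
\int_\R\int_0^\infty g\,\si_R^2\mu_R\,\frac{\dd R}R\dd t\le C\,R_0^{-1/2}\,T_{R_0}\si_{R_0}^2\mu_{R_0}
\end{equation}
with an absolute constant $C$.

\begin{theorem}[virial estimate]\label{thm:virial}
For each $K$ there exist $\delta>0$ and a neighborhood of $v_*$ such that every $(K,\delta)$-confined solution satisfies
\[
\int_{|t-t_0|\le T_R}\ \sum_{R\le x\le2R}y_n^2\dd t\lesssim T_R\,\si_R^2\mu_R
\]
for all $t_0$ and all large $R$. In particular, for any cut-off $\chi$ the mean of $\la^2$ over $|t-t_0|\le T_R$ is $\lesssim1$.
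\end{theorem}

\begin{proof}
Let $\mathcal V(t):=\int_{R_1}^\infty g\,\mathcal V_R\dd R/R$ and $\Psi(x,t):=\int_{R_1}^\infty g\,\phi_R(x)\dd R/R$. For $x\ge2R_1$ we have
\[
\Psi=x\int g(x/s,t)\chi_0(s)s^{-2}\dd s .
\]
So $x^{-1/2}\Psi$ increases with $x$, and $\Psi_x\ge\Psi/(2x)\ge c\,g(x,t)$, where $c>0$ depends only on $\chi_0$. For $x\le2R_1$ we have $|\Psi_x|\lesssim g(R_1,t)$. Furthermore, $|\partial_tg\,\mathcal V_R|\lesssim g\la\si^2\mu$, and
\[
\int_{R_1}^\infty g\,\la^2\si^2\mu\,\frac{\dd R}R\le C\sum_{x\ge R_1/4}g(x,t)\,y_n^2+2\int_{R_1}^\infty g\,\si^2\mu\,\frac{\dd R}R
\]
with an absolute constant $C$. All these quantities are finite by \eqref{eq:conf}. We apply Lemma \ref{lem:virial} with $\eta$ small compared to $c/C$, and estimate the finitely many sites with $x\le2R_1$ by the amplitude bound. This gives
\[
\dot{\mathcal V}\ge\frac c4\sum_{x\ge2R_1}g(x,t)\,y_n^2-C'\int_{R_1}^\infty g\,\si^2\mu\,\frac{\dd R}R .
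\]
Since $|\mathcal V_R|\lesssim R\mu\lesssim1$, dominated convergence shows $\mathcal V(t)\to0$ as $t\to\pm\infty$. We integrate over $t\in\R$ and use \eqref{eq:gint} to obtain the claim for $R=R_0$.
\end{proof}

\begin{corollary}[pointwise bound and persistence of energy]\label{cor:point}
In the situation of Theorem \ref{thm:virial} we have $x\,w_n^2\lesssim(\eps+1/x)^{1/6}$ for all large $x$. Moreover, for $\psi\in C_c^\infty((0,\infty))$ the local energy $e(t):=\sum_n\psi(x/R)w_n^2$ satisfies
\[
|e(t)-e(t_0)|\lesssim\big(\eps+\sqrt{|t-t_0|/T_R}\,\big)\mu_R\qquad\text{for }|t-t_0|\le T_R .
\]
\end{corollary}

\begin{proof}
Let $\chi=1$ on $[1,2]$ and $h:=(\eps+1/R)^{1/3}$. By Lemma \ref{lem:loc}, the norm $\|Sz\|_2$ changes at a rate $\lesssim h^3\sqrt\mu$. By Theorem \ref{thm:virial}, the integral of its square over $|t-t_0|\le T_R$ is $\lesssim R\si\mu\lesssim\mu$. Averaging over $|t-t_0|\le h^{-2}\le T_R$ we get $\|Sz(t_0)\|_2\lesssim h\sqrt\mu$. Now \eqref{eq:GN} gives $\|z\|_\infty^2\lesssim\sqrt h\,\mu\lesssim\sqrt h/R$, which is the first claim.

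For the second one, let $G_m$ be the primitive of $F_m$ with $G_m(0)=0$, and consider
\[
\tilde e:=\tfrac12e+\sum_m\sum_{n\in\Z+m/2}\psi\,G_m(-\varsigma_mw)=\tfrac12e+O(\eps\mu).
\]
The quadratic part of the derivative of $\tilde e$ is $O(R^{-1}\la\si\mu)$ by \eqref{eq:comm} and \eqref{eq:Om2}. On $\Z+\frac m2$ we have $-\varsigma_m\dot w=is_m(D)w$. So the remaining terms cancel after summation by parts, except for those containing a difference or a derivative of $\psi$. These are $O(R^{-1}\|z\|_3^3)$ for a suitable cut-off. The derivative of $\tilde e$ is thus $O(\la\mu/T_R)$, and we conclude by the Cauchy--Schwarz inequality and Theorem \ref{thm:virial}.
\end{proof}

\section{Proof of the main result}

\subsection{The leading order problems on a half line}\label{sec:limit}

In this subsection $x$ is a continuous variable, and all constants are absolute unless stated otherwise. The limit equations are
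\begin{align}
U_t+3k^2U_x+U_{xxx}+(U^2)_x&=0,\qquad k\ge0,\label{eq:kdv}\\
iU_t+U_{xx}&=|U|^2U.\label{eq:nls}
\end{align}
With $y:=U_{xx}+k^2U$, smooth solutions of \eqref{eq:kdv} obey the conservation laws
\begin{align}
\partial_t\big(U^2\big)+\partial_x\Big(3Uy+\tfrac43U^3-\tfrac12(U^2)_{xx}\Big)&=0,\label{eq:mass}\\
\partial_t\Big(\tfrac12U_x^2-\tfrac12k^2U^2-\tfrac13U^3\Big)+\partial_x\Big(\big(U_x(y+U^2+k^2U)\big)_x-\mathcal F[U]\Big)&=0,\label{eq:energy}
\end{align}
where
\[
\mathcal F[U]:=\tfrac32y^2+2U^2y-\tfrac13k^2U^3+\tfrac12U^4 .
\]
The density $\mathcal F$ has no sign, but its integral does.

\begin{lemma}[coercivity of the KdV flux]\label{lem:flux}
There is $c>0$ such that for all $k\ge0$ and all real $z\in H^2(\R)$ we have
\[
\int\mathcal F[z]\dd x\ge c\,\big(\|z''+k^2z\|_2^2+\|z\|_4^4\big).
\]
\end{lemma}

\begin{proof}
\step{Preliminaries} By continuity we may assume $k>0$ and $z\in C_c^\infty$. We first note that
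\begin{equation}\label{eq:tri}
k^2\Big|\int z_1z_2z_3\dd x\Big|\le C\sum_{\rm cyclic}\|z_1''+k^2z_1\|_2\,\|z_2\|_4\,\|z_3\|_4 .
\end{equation}
Indeed, split $z_l=z_l^\flat+z_l^\sharp$ as in the proof of Lemma \ref{lem:virial}. Then $\int z_1^\flat z_2^\flat z_3^\flat=0$ and $k^2\|z_l^\sharp\|_2\le C\|z_l''+k^2z_l\|_2$. Hence $\int\mathcal F\ge\|z''+k^2z\|_2^2-C\|z\|_4^4$, and it suffices to show $\int\mathcal F\ge\frac1{27}\|z\|_4^4$. With $h(z):=k^2z+\frac59z^2$, integration by parts gives
\[
\int\mathcal F[z]=\frac32\int(z''+h)^2-\frac23\int z\,z'^2+\frac1{27}\int z^4 .
\]
We will therefore prove
\begin{equation}\label{eq:arc}
\frac94\int(z''+h)^2\dd x\ge\int z\,z'^2\dd x
\end{equation}
on each component of $\{z'\ne0\}$. By reflection we may assume that $z$ increases there from $-d$ to $b$, and also that $b>0$. We regard $p:=z'$ as a function of $z$, so that $z''=pp_z$ and $\dd x=\dd z/p$. Note that $p$ vanishes at both end points.

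\step{The case $d\le2.7k^2$} The function $\varphi:=\frac23p^2/(z+3k^2)$ is smooth, and integration by parts gives $\int2z''\varphi\dd x=\int\varphi^2\dd x$. Therefore
\[
\frac94\int(z''+h)^2\dd x\ge\frac94\int2h\varphi\dd x=\int\Big(z+\frac{2z^2}{3(z+3k^2)}\Big)p^2\dd x ,
\]
and \eqref{eq:arc} follows.

From now on let $d=2.7k^2+d_1$ with $d_1>0$. By scaling we may assume $b=1$. Let $J_-$ and $J_+$ be the contributions of $z<0$ and $z>0$ to the left hand side of \eqref{eq:arc}. Put $p_0:=p(0)$ and $P:=\int_0^1zp\dd z$. It suffices to show $J_-+J_+\ge P$. Below, $\nu>0$ is a free parameter.

\step{Negative values} The primitive $\mathcal U(z)=\frac12k^2z^2+\frac5{27}z^3$ of $h$ satisfies $\mathcal U\ge\mathcal U(-d)=-\frac5{27}d^2d_1$ on $[-d,0]$. So $q:=(p^2+2\mathcal U-2\mathcal U(-d))^{1/2}$ obeys $q\ge p$, $q(-d)=0$, and $qq_z=z''+h$. This implies
\[
J_-\ge\int_{-d}^0\big((q^{3/2})_z\big)^2\dd z\ge\frac{q(0)^3}d\ge\frac{p_0^3}d+\frac59\,d\,d_1\,p_0 .
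\]
Write $p_0^{3/2}=\nu ds$. If $s\ge2$, then $2\nu p_0^{3/2}-J_-\le0$. Otherwise we use $s(2-s)\le1$ and $d\ge d_1$ to get
\[
2\nu p_0^{3/2}-J_-\le2.7k^2\nu^2+\nu^2s(2-s)\,d_1-\tfrac59(\nu s)^{2/3}d_1^{8/3}.
\]
The maximum of the last two terms with respect to $d_1$ is $\frac58(\frac{27}{40})^{3/5}s^{6/5}(2-s)^{8/5}\nu^{14/5}$. This is largest for $s=\frac67$, where the prefactor of $\nu^{14/5}$ is less than $0.51$. Thus
\begin{equation}\label{eq:Jm}
J_-\ge2\nu p_0^{3/2}-2.7k^2\nu^2-0.55\,\nu^{14/5}.
\end{equation}

\step{Positive values} We have $J_+=\int_0^1\big((p^{3/2})_z+\frac32hp^{-1/2}\big)^2\dd z$. Testing with $\nu G$, where $G:=1-z^2$, we find
\[
J_+\ge2\nu\Big(-p_0^{3/2}+\int_0^12zp^{3/2}\dd z+\frac32\int_0^1Ghp^{-1/2}\dd z\Big)-\frac8{15}\nu^2 .
\]
The first integral is at least $(2P)^{3/2}$ by Jensen's inequality. H\"older's inequality gives $\int Fp^{-1/2}\ge P^{-1/2}\big(\int F^{2/3}z^{1/3}\big)^{3/2}$ for $F\ge0$. For $F=zG$ and $F=z^2G$, the last integral equals $\frac3{10}$ and $\frac\pi{9\sqrt3}$, respectively. With $A:=\frac56+2.7k^2$ we obtain
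\[
\frac32\int_0^1Ghp^{-1/2}\dd z\ge(0.246\,k^2+0.0753)P^{-1/2}\ge0.09\,A\,P^{-1/2}.
\]

\step{Conclusion} We add \eqref{eq:Jm}, choose $\nu^2=P/A$, and set $Y:=P/\sqrt A$. The result is
\[
\frac{J_-+J_+}P-1\ge5.65\,Y+\frac{0.18}Y-2+\frac{0.3-0.55\,A^{-1/5}Y^{2/5}}A .
\]
Since $A\ge\frac56$ and $Y^{2/5}\le0.2^{2/5}(0.6+2Y)$, the last numerator is at least $0.12-0.6Y$. For $Y\le0.2$ the right hand side is therefore at least $2\sqrt{5.65\cdot0.18}-2>0$. For $Y>0.2$ it is at least
\[
4.93\,Y+0.18/Y-1.856\ge2\sqrt{4.93\cdot0.18}-1.856>0 .\qedhere
\]
\end{proof}

For \eqref{eq:kdv} we now set $\si_R:=k/R+1/R^2$. For \eqref{eq:nls} we set $\si_R:=1/R$ and $y:=U_x$. In both cases $\mu_R$ and $T_R$ are defined as in \eqref{eq:scales}.

\begin{theorem}[universal bound]\label{thm:KO}
There is an absolute constant $C_*$ with the following property. Let $U$ solve \eqref{eq:kdv} or \eqref{eq:nls} in the sense of distributions for $x>0$ and $t\in\R$. Suppose that, for some $K'$ and all $R>0$ and $t_0\in\R$,
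\begin{equation}\label{eq:apriori}
\operatorname*{ess\,sup}_t\int_R^{2R}|U|^2\dd x\le K'\mu_R,\qquad\int_{|t-t_0|\le T_R}\int_R^{2R}|y|^2\dd x\dd t\le K'\,T_R\si_R^2\mu_R .
\end{equation}
Then the first estimate holds with $C_*$ in place of $K'$.
\end{theorem}

\begin{proof}
\step{Preliminaries} Locally, $U$ belongs to $L^\infty_tL^2_x$, and also to $L^2_tH^2_x$ for \eqref{eq:kdv} and to $L^2_tH^1_x$ for \eqref{eq:nls}. By interpolation, $UU_x$ and $|U|^2U$, respectively, are locally square integrable. Mollification in $x$ then shows that \eqref{eq:mass} and \eqref{eq:energy} hold in the sense of distributions. The same is true for the NLS laws
\begin{equation}\label{eq:nlslaws}
\partial_t|U|^2+2\partial_x\operatorname{Im}(\bar Uy)=0,\qquad
\partial_t\operatorname{Im}(\bar Uy)+\partial_x\Big(2|y|^2+\tfrac12|U|^4-\tfrac12(|U|^2)_{xx}\Big)=0 .
\end{equation}
We use the test function $\phi:=x\,g(x,t)$ with $g$ from \eqref{eq:g}. Then $\psi:=\phi_x$ is comparable to $g$, and
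\[
|\partial_x^l\psi|\le C_l\,x^{-l}\psi,\qquad|\partial_x^l\phi_t|\le C_l\,x^{-l}\si_x\psi .
\]
We abbreviate
\[
\mathcal G(t):=\int\psi\,(|y|^2+|U|^4)\dd x,\qquad\mathcal H(t):=\int\psi\,\si_x^2|U|^2\dd x .
\]
Both are integrable in time by \eqref{eq:apriori}, \eqref{eq:gint}, and the sup-norm estimate as in Lemma \ref{lem:loc}. All terms below are controlled by $\mathcal G+\mathcal H$, so the use of $\phi$ is justified by cutting off first for large $|t|$ and then for small and large $x$. We claim that
\begin{equation}\label{eq:GH}
\int\mathcal G\dd t\le C\int\mathcal H\dd t .
\end{equation}
For \eqref{eq:nls}, this follows at once from the second law in \eqref{eq:nlslaws} and Young's inequality.

\step{Weighted estimates for KdV} Let $\eta>0$. Integration by parts gives
\begin{equation}\label{eq:Ux}
\int\psi\,x^{-2}U_x^2\dd x\le\eta\,\mathcal G+C_\eta\mathcal H .
\end{equation}
Next let $\varpi$ satisfy $|\varpi|\le\eta\psi$ and $|x\varpi_x|+|x^2\varpi_{xx}|\le C_\eta\psi$. We take a dyadic partition of unity in $x$ and apply \eqref{eq:tri} to one localized copy of $\varpi U$ and two localized copies of $U$. With \eqref{eq:Ux} this yields
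\begin{equation}\label{eq:cub}
k^2\Big|\int\varpi\,U^3\dd x\Big|\le C\eta\,\mathcal G+C_\eta\mathcal H .
\end{equation}
Now choose $0\le\chi\le1$ with support in $[1,1+\eta]$ and $\int\chi^4\ge(1-\eta)\int\chi^2$. We apply Lemma \ref{lem:flux} to $z=\chi(x/\rho)U$ and integrate with respect to $\psi(\rho,t)\dd\rho/\rho$. Terms containing derivatives of $\chi$ are controlled by Young's inequality and \eqref{eq:Ux}. The other terms of degree $l=2,3,4$ in $U$ carry the weights $\int\chi(x/\rho)^l\psi(\rho,t)\dd\rho/\rho$. After division by $\int\chi(s)^2\dd s/s$, each of these weights equals $(1+O(\eta))\psi$. Replacing them by $\psi$ costs at most $C\eta\mathcal G+C_\eta\mathcal H$, where we use \eqref{eq:cub} for the term $k^2U^3$. For small $\eta$ we arrive at
\[
\int\psi\,\mathcal F[U]\dd x\ge\tfrac c2\,\mathcal G-C\mathcal H .
\]

\step{Virial identity for KdV} Testing \eqref{eq:energy} with $\phi$ and integrating by parts gives
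\[
\iint\psi\,\mathcal F[U]=\iint-\phi_t\big(\tfrac12Uy+\tfrac13U^3\big)+\big(\tfrac14\phi_{txx}+\tfrac12k^2\psi_{xx}\big)U^2-\psi_xU_x(y+U^2).
\]
By \eqref{eq:Ux}, the right hand side is at most $\int(\eta\mathcal G+C_\eta\mathcal H)\dd t$. This proves \eqref{eq:GH}.

\step{Conclusion} We have $\si_x^2|U|^2\le\eta|U|^4+C_\eta\si_x^4$, so \eqref{eq:GH} implies $\int\mathcal G\dd t\le C\iint g\,\si_x^4$. In view of \eqref{eq:gint}, the mean of $|y|^2+|U|^4$ over the box $[R_0/2,4R_0]\times\{|t-t_0|\le T_{R_0}\}$ is at most $C\si_{R_0}^4$. Let $\chi$ be supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$. The mean of $\int\chi(x/R_0)^2|U|^2\dd x$ over this time interval is then at most $C\mu_{R_0}$. By \eqref{eq:mass} or \eqref{eq:nlslaws}, so is its total variation. Since $t_0$ and $R_0$ are arbitrary, the proof is complete.
\end{proof}

\subsection{Passage to the limit}\label{sec:passage}

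The next theorem transfers the universal bound to the lattice. The essential point is that $K_0$ does not depend on $K$.

\begin{theorem}[asymptotic energy bound]\label{thm:limit}
There is a constant $K_0$, depending only on the chain and on $v_*$, with the following property. Let $K$ be arbitrary and let $\delta$ be as in Theorem \ref{thm:virial}. Along any sequence of $(K,\delta)$-confined solutions with $v\to v_*$ and $\sup|w|\to0$, and for any sequence $R\to\infty$, we have
\[
\limsup\ \frac1{\mu_R}\,\sup_t\sum_{R\le x\le18R}w_n(t)^2\le K_0 .
\]
\end{theorem}

\begin{proof}
\step{Preliminaries} We suppress the sequence index and pass to subsequences freely. After a shift in time, the supremum is almost attained at $t=0$. Let $e(t)$ be as in Corollary \ref{cor:point}, where $0\le\psi\le1$ equals $1$ on $[1,18]$ and is supported in $[\frac12,20]$. By that corollary it suffices to show that, for each fixed small $\tau>0$, the mean of $e/\mu_R$ over $|t|\le\tau T_R$ is asymptotically at most $K_0$.

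We identify localized sequences on $\Lat$ with their band-limited interpolants. We use the Aubin--Lions lemma \cite{Sim87} in the following form: a sequence that is bounded in $L^2_TH^1_X$, and whose time derivative is bounded in $L^2_TH^{-1}_X$, is precompact in $L^2_{\rm loc}$.

\step{The KdV regime} Suppose that $\ka R\to k<\infty$. Put $X:=x/R$, $T:=t/R^3$, and $W:=R^2w$. By Lemma \ref{lem:loc}, Theorem \ref{thm:virial}, and \eqref{eq:S}, every localization $\chi W$ is bounded in $L^\infty_TL^2_X\cap L^2_TH^2_X$ on bounded time intervals. The equation in Lemma \ref{lem:loc} bounds its time derivative in $L^2_TH^{-1}_X$, since $|\Omega(\xi)-v\xi|\lesssim\ka^2|\xi|+|\xi|^3$ and $N$ is a sum of differences. So $W$ converges strongly in $L^2_{\rm loc}(\{X>0\})$. Testing \eqref{eq:w} with smooth functions of $(X,T)$ and using \eqref{eq:small}, we see that the limit satisfies
\[
W_T+\frac{\bar\alpha}{24c_0}\big(3k^2W_X+W_{XXX}\big)=\frac{\bar\beta}{2c_0^2}(W^2)_X .
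\]
The factor $\frac12$ appears because $N$ is supported on half of the sites. This is \eqref{eq:kdv} after rescaling $T$ and $W$ by constants. The estimates \eqref{eq:conf} and Theorem \ref{thm:virial}, applied at the scales $\rho R$ with $\rho>0$, give \eqref{eq:apriori}. Theorem \ref{thm:KO} now yields $\int_{1/2}^{20}W^2\dd X\le C(1+k)^2$ for almost all $T$, where $C$ depends only on the chain. Since $R^3\mu_R\to(1+k)^2$, the claim follows.

\step{The NLS regime: decomposition} Now suppose that $\varrho:=1/(\ka R)\to0$; we still allow $\ka\to0$. Put
\[
X:=\frac xR,\qquad T:=\frac{\ka t}{R^2},\qquad\si:=\frac\ka R,\qquad\vartheta:=\ka n-\om(\ka)t .
\]
Then $\si/\si_R\to1$ and $R^{-2}=\varrho\si$. All norms refer to the measure $\frac1{2R}\sum_n\int\dd T$. For a cut-off $\chi(X,T)$ with compact support in $\{X>0\}$, let $z:=\chi w$. Lemma \ref{lem:loc} and Theorem \ref{thm:virial} give
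\begin{gather}
\|z\|_{L^\infty_TL^2_X}+\|z\|_{L^6}\lesssim\si,\qquad\|Sz\|_{L^2}+\|\chi Y_m\|_{L^2}\lesssim\si^2,\notag\\
\dot z+i\Omega z=\sum_mis_m(D)(\chi Y_m)+H,\qquad\|H\|_{L^2}\lesssim\si^2/R .\label{eq:zeq}
\end{gather}
Let $\theta\in C_c^\infty(\R)$ be even and equal to $1$ near $0$. Let $\mathcal P$ be the operator that multiplies $e^{i(\xi n-\tau t)}$ by
\[
\theta\Big(\frac{\xi-\ka}{c\ka}\Big)\,\theta\Big(\frac{\tau-\Omega(\xi)}{c\ka}\Big).
\]
Here $c>0$ is so small that $|\tau/\om(\ka)-1|\le\frac1{10}$ on the support. The second factor acts as a time average of the unitary linear flow, so $\mathcal P$ is bounded on $L^\infty_TL^2_X$. We write
\[
z=A+\bar A+B,\qquad A:=\mathcal Pz=:\si\,a\,e^{i\vartheta},\qquad B=:R^{-2}b .
\]
On the Fourier support of $B$ we have either $|S(\xi)|\gtrsim\ka^2$, or both $|\xi|\lesssim\ka$ and $|\tau-\Omega(\xi)|\gtrsim\ka$. In the second case we use \eqref{eq:zeq} and $|s_m(\xi)|\lesssim\ka$. This gives $\|B\|_{L^2}\lesssim\ka^{-2}\si^2=R^{-2}$. On the Fourier support of $A$ we have $|S(\xi)|\gtrsim\ka|\xi-\ka|$. Altogether,
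\begin{equation}\label{eq:ab}
\|a\|_{L^\infty_TL^2_X}+\|a_X\|_{L^2}+\|a\|_{L^6}+\|b\|_{L^2}\lesssim1,\qquad\|B\|_{L^\infty_TL^2_X}+\|B\|_{L^6}\lesssim\si .
\end{equation}

\step{The NLS regime: compactness} Applying $\mathcal P$ to \eqref{eq:zeq} we obtain
\[
a_T+i\frac{R^2}\ka\Big(\Omega\Big(\ka+\frac{D_X}R\Big)-\Omega(\ka)-\frac{vD_X}R\Big)a=\frac R{\si^2}\,e^{-i\vartheta}\,\mathcal P\Big(\sum_mis_m(D)(\chi Y_m)+H\Big).
\]
The second term on the left is bounded in $L^2_TH^{-1}_X$, since $|\Omega''|\lesssim\ka$ on the support of $\mathcal P$. On the right, $H$ makes a bounded contribution and $s_m(D)$ gains a factor $\ka$. In $Y_m$ we insert the decomposition of $w$ that belongs to a larger cut-off.
\begin{itemize}
\item Products of two factors $A$ or $\bar A$ have time frequencies near $0$ or $\pm2\om(\ka)$, at a distance $\gtrsim\ka$ from the support of $\mathcal P$. Since $\chi$ varies on the time scale $R$, their contribution is smaller than any power of $\varrho$.
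\item Quadratic terms containing $B$ are $O(\si R^{-2})$ in $L^2_TL^1_X$, and $R\si^{-2}\cdot\ka\cdot\si R^{-2}=1$.
\item Terms of higher order are $O(\si^3)$ in $L^2$, and $R\si^{-2}\cdot\ka\cdot\si^3=\ka^2$.
\end{itemize}
Hence $a_T$ is bounded in $L^2_TH^{-1}_X$, and $a$ converges strongly in $L^2_{\rm loc}$ and in $L^3_{\rm loc}$. We keep the letter $a$ for the limit. Let $b_0$ and $b_2$ be the weak limits of the restrictions of $b$ and $be^{-2i\vartheta}$ to $\Z+\frac12$. Where $\chi=1$, the functions $a$, $b_0$, $b_2$ are the distributional limits of $\si^{-1}e^{-i\vartheta}w$, $R^2w$, $R^2e^{-2i\vartheta}w$. They are thus independent of $\chi$ and defined for all $X>0$.

\step{The NLS regime: limit equation} On $\Z+\frac12$, equation \eqref{eq:w} implies
\begin{equation}\label{eq:second}
\ddot w+\Omega^2w=\sum_m\Omega s_m(D)\big(\beta_m(\varsigma_mw)^2-\gamma_m(\varsigma_mw)^3+O(|\varsigma_mw|^4)\big).
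\end{equation}
We test it with $\varphi(X,T)e^{i\nu\vartheta}$ for $\nu=0,1,2$, where $\varphi$ is smooth and supported in $\{\chi=1\}$. Write $\om$, $\om''$, $s_m$, $C_0$, $C_2$ for the values at $\ka$. By Taylor expansion, $\partial_t^2+\Omega^2$ acts on the envelopes for $\nu=0$, $1$, $2$ as
\[
-(c_0^2-v^2)R^{-2}\partial_X^2,\qquad-2\om R^{-2}\big(i\ka\partial_T+\tfrac12\om''\partial_X^2\big),\qquad\om(2\ka)^2-4\om^2 .
\]
These operators have the sizes $\ka^2R^{-2}$, $\ka^2R^{-2}$, $\ka^4$, and the relative errors are $O(\varrho)$. Likewise, $\Omega s_m(D)$ acts as $-c_0mR^{-2}\partial_X^2$, $\om s_m$, $\Omega(2\ka)s_m(2\ka)$. Monomials in $A$, $\bar A$ whose time frequency is not near $\nu\om$ contribute less than any power of $\varrho$. By \eqref{eq:ab}, all other terms that are not displayed below have relative size $O(\varrho+\si)$. We obtain
\begin{gather*}
\partial_X^2\Big(b_0-\frac{2c_0\ka^2C_0}{\om^2(c_0^2-v^2)}|a|^2\Big)=0,\qquad
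b_2=-\frac{\ka^2\,\Omega(2\ka)\,C_2}{\om^2\big(4\om^2-\om(2\ka)^2\big)}\,a^2,\\
-ia_T-\frac{\om''}{2\ka}a_{XX}=\frac1{\om\ka}\Big(\frac{C_0}{c_0}b_0a+\frac{C_2}{\Omega(2\ka)}b_2\bar a-\frac{3\ka^2}{2\om^2}\sum_m\gamma_ms_m^4\,|a|^2a\Big).
\end{gather*}
Here each coefficient stands for its limit, which is finite, and $C_2/\Omega(2\ka)$ means $\sum_m\beta_ms_m^2\varsigma_m(2\ka)$.

Applying \eqref{eq:ab} at the scale $\rho R$ shows that $a$ satisfies \eqref{eq:apriori}. It also shows that the integral of $b_0^2+|a|^4$ over $[\rho,2\rho]\times[-\rho^2,\rho^2]$ is $O(1/\rho)$. The bracket in the first identity is affine in $X$, so it must vanish. Eliminating $b_0$ and $b_2$ and recalling \eqref{eq:Q}, we arrive at
\[
ia_T+\Big(\lim\frac{\om''(\ka)}{2\ka}\Big)a_{XX}=\Big(\lim\frac{\ka\,Q(\ka)}{\om(\ka)^3}\Big)|a|^2a .
\]
Both coefficients are negative and depend only on the chain and on $v_*$. For $v_*<c_0$ this is the definition of a defocusing speed, and for $v_*=c_0$ it follows from \eqref{eq:small}. After reversing time and rescaling we thus have \eqref{eq:nls}. Theorem \ref{thm:KO} bounds $\int_{1/2}^{20}|a|^2\dd X$ independently of $K$. The claim follows since $|z|\le\si(2|a|+\varrho|b|)$ and $\mu_R\ge R\si^2$.
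\end{proof}

\subsection{Sliding argument}\label{sec:slide}

We set $K_1:=2K_0+1$ and let $\delta$ be the constant from Theorem \ref{thm:virial} for $K=9K_1$.

\begin{lemma}[self-improvement of the barrier]\label{lem:improve}
There exist $\eps>0$ and a neighborhood of $v_*$ such that every $(9K_1,\delta)$-confined solution with $\sup|w|\le\eps$ is $(K_1,\delta/2)$-confined.
\end{lemma}

\begin{proof}
The bound $xw_n^2\le\delta/2$ is trivial for $x\le\delta/(2\eps^2)$. For larger $x$ it follows from Corollary \ref{cor:point} if $\eps$ is small.

Suppose that the energy bound fails along a sequence with $\eps\to0$ and $v\to v_*$. Then $\sum_{x\ge R}w_n^2>K_1\mu_R$ for some $t$ and some $R\ge1$. Since $\mu_{18R}\le\mu_R/18$, confinement gives
\[
\sum_{R\le x\le18R}w_n^2\ge\tfrac12K_1\mu_R\ge\big(K_0+\tfrac12\big)\mu_R .
\]
The left hand side is at most $35R\eps^2$, while $\mu_R\ge R^{-3}$. Hence $R\to\infty$, and we have a contradiction to Theorem \ref{thm:limit}.
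\end{proof}

\begin{corollary}[main result from \S1]\label{cor:main}
For each compact set $I$ of defocusing speeds there is $\eps_*>0$ such that every solution of \eqref{eq:chain} on $\R$ which satisfies $\sup E_j(t)\le\eps_*^2$ and \eqref{eq:tail} for some $v\in I$ is constant.
\end{corollary}

\begin{proof}
It suffices to consider $v$ near $v_*$. Condition \eqref{eq:tail} says that $\sup_t\sum_{n\ge vt+R}w_n^2=o(\mu_R)$. Since $\mu_R$ decreases and $R\mu_R$ is bounded, $w$ is $(K_1,\delta/2)$-confined if $x_0$ is sufficiently large.

Suppose that $w$ is $(K_1,\delta/2)$-confined for some $x_0$. Then it is $(9K_1,\delta)$-confined for $x_0-1$. Indeed, for $R\ge2$ we use $\mu_{R-1}\le8\mu_R$, for $x\ge2$ we use $x-1\ge x/2$, and the few remaining sites are controlled by the small amplitude. By Lemma \ref{lem:improve}, $w$ is again $(K_1,\delta/2)$-confined for $x_0-1$. By induction we may let $x_0\to-\infty$ in the second bound in \eqref{eq:conf}, which gives $w=0$.
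\end{proof}

Our last result concerns the initial value problem. By conservation of energy, its amplitude hypothesis holds for all data of sufficiently small energy. The decay is only required of what remains near the path as $t\to\infty$, so the solution may emit radiation.

\begin{corollary}[persistent structures are supersonic]\label{cor:forward}
Let $I$ and $\eps_*$ be as above, and let $u$ solve \eqref{eq:chain} for $t\ge0$ with $E_j(t)\le\eps_*^2$. Let $\xi$ be a Lipschitz function with
\begin{equation}\label{eq:front}
\limsup_{t\to\infty}\sum_{R\le j-\xi(t)\le2R}E_j(t)=o(R^{-1})\qquad\text{as }R\to\infty,
\end{equation}
and put $E^L(t):=\sum_{|j-\xi(t)|\le L}E_j(t)$. Then the following holds for each $v\in I$ with $|v|<c_0$.
\begin{enumerate}
\item If $\xi(t)=vt$, then $E^L(t)\to0$ as $t\to\infty$ for every $L$.
\item If $\liminf_{t\to\infty}E^L(t)>0$ for some $L$, then $v\notin[\liminf\xi(t)/t,\ \limsup\xi(t)/t]$.
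\end{enumerate}
The same holds for $|v|=c_0$ if $o(R^{-1})$ is replaced by $o(R^{-3})$.
\end{corollary}

\begin{proof}
Put $\zeta(t):=\xi(t)-vt$. Suppose that $t_l\to\infty$ and that $\zeta(t_l+s)\le\zeta(t_l)+1$ for $|s|\le l$. We shift the solution by $t_l$ in time and by $\lfloor\xi(t_l)\rfloor$ in space. Along a subsequence, strains, velocities, and paths converge locally uniformly. The limit solves \eqref{eq:chain} on $\R$, and the limit path stays below $vt+2$. Summing \eqref{eq:front} over geometrically growing shells shows that the limit satisfies \eqref{eq:tail}. By Corollary \ref{cor:main} it is constant, so $E^L(t_l)\to0$. This proves the first assertion.

In the situation of the second assertion, no such sequence exists. Hence there is $L'$ such that each $t\ge L'$ admits $t'$ with $|t'-t|\le L'$ and $\zeta(t')>\zeta(t)+1$. We iterate the map $t\mapsto t'$. If every orbit eventually drops below $L'$, then $\zeta(t)\le C-t/L'$. Otherwise some orbit continues forever and is unbounded. Each large $t$ is then within $L'$ of an iterate with index at least $t/L'-C$, so $\zeta(t)\ge t/L'-C$. In both cases $\zeta(t)/t$ stays away from $0$.
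\end{proof}

These results settle the sonic and subsonic part of the classification of small, well-localized motions in defocusing chains. They do not amount to a soliton resolution, for two reasons. First, we do not treat time-dependent supersonic structures, which should coincide with the KdV waves from \cite{HML16}. Second, a solution of small energy might a priori leave behind a subsonic cloud whose tails violate \eqref{eq:front}, and the sliding argument would then have no starting point. We expect that such clouds do not exist in chains satisfying \eqref{eq:james}, but we have no proof. It also remains open to treat speeds at which several wave numbers share the same group velocity, since the limit problem is then a system of NLS equations.

\appendix
\section*{List of symbols}
\begin{tabular}{lll}
$\om$, $c_0$, $Q$ & dispersion relation, sound speed, NLS coefficient & \S1.1, \eqref{eq:Q}\\
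$v$, $\ka$ & speed of the ray and associated wave number & \S2\\
$w$, $\Omega$, $N$ & state on $\frac12\Z$, its dispersion relation, nonlinearity & \eqref{eq:w}\\
$S$, $y$ & relative group velocity and defect $Sw$ & \S2.1\\
$\ell$, $\Sigma_d$, $\Delta$ & total wave number, its zero set, resonance function & \S2.1\\
$\si_R$, $\mu_R$, $T_R$ & scales of amplitude, energy, and time & \eqref{eq:scales}\\
$z$, $\la$ & localized solution and normalized defect & \S2.2\\
$g$ & space-time weight & \eqref{eq:g}\\
$\mathcal F$ & KdV flux & \eqref{eq:energy}
\end{tabular}

\end{document}
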